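\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{On a short proof that three idempotents suffice\\ to decompose any matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.~de Seguins Pazzis proved that every square matrix over a field is a linear
combination of three idempotents, and he determined the sizes and fields for
which fewer are enough. We give a short proof of the whole theorem which needs
nothing beyond the classical canonical forms. The construction is the same in
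every characteristic, and it shows that two of the three coefficients can be
chosen opposite.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field with algebraic closure $\overline{\K}$, and
$n\geq 1$ is an integer. A square matrix $P$ is idempotent if $P^2=P$. We write
$\ell_n(\K)$ for the least $\ell$ such that each element of $\Mat_n(\K)$ is a
linear combination of $\ell$ idempotents. Our purpose is to give a simple proof
of the following result of de Seguins Pazzis \cite{LC3}.

\begin{theo}[Main theorem]\label{main}
One has $\ell_n(\K)=3$, with exactly these exceptions:
\begin{enumerate}[(a)]
\item $\ell_1(\K)=1$;
\item $\ell_2(\K)=2$ when $\K$ has more than two elements;
\item $\ell_3(\K)=2$ when every cubic polynomial over $\K$ has a root in $\K$.
\end{enumerate}
\end{theo}

The substantial part is the upper bound, which we obtain in a sharper form.

\begin{theo}\label{upper}
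Every $A\in\Mat_n(\K)$ can be written $A=b\,(P-Q)+c\,R$, where $b,c\in\K^*$ and
$P,Q,R\in\Mat_n(\K)$ are idempotent.
\end{theo}

Rabanovich \cite{Rab} first obtained $\ell_n(\K)\leq 3$, in characteristic $0$.
The only earlier proof we know for all fields is that of \cite{LC3} (see also a
small correction in \cite[Section 6]{SZ}). It rests on the classification of the
linear combinations of two idempotents \cite{HP,LC2}, on a matrix completion
lemma, on a case of Roth's theorem, and on a case-by-case arrangement of the
elementary divisors into two coprime families. Matrices whose minimal polynomial
has a single irreducible factor are treated separately there. None of these
steps is needed here.

We keep the general plan of \cite{LC3}: a multiple $cR$ of an idempotent is
subtracted so as to link several companion blocks into one cyclic matrix. Two
changes account for the simplification. First, we let the same $R$ rewrite the
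last column of every block, so that the remainder is bidiagonal and its
eigenvalues are visible. Second, $c$ is used to absorb the scalar part of the
canonical form, while $b$ absorbs the trace. Hence we never divide by the rank
of an idempotent, and the characteristic plays no role.

Several ingredients have been used before. The linking idempotent comes from
\cite[Lemma 14]{LC3}. Splitting one scalar block off the rational canonical
form, and rewriting the last column of a single companion matrix by an
idempotent, both occur in \cite{Sums}. Telescoping chains of opposite
eigenvalues occur in \cite[Section 3]{SZ}. As far as we recall, matching
eigenvalues across blocks also underlies \cite{Rab}, whose text we could not
consult. Finally, the counterexamples and the treatment of sizes $2$ and $3$ are
essentially those of \cite{LC3}, with direct arguments replacing the
classification.

\medskip
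\noindent We proceed in three stages.
\begin{enumerate}[(1)]
\item Section \ref{two} proves the few facts we need on two idempotents.
\item Section \ref{lower} derives the lower bounds and the exceptional cases.
\item Sections \ref{cyclic} and \ref{three} prove Theorem \ref{upper}. Of the
preceding results they use only Lemmas \ref{columns} and \ref{parity}.
\end{enumerate}

\section{Additional notation}

We write $D(A_1,\dots,A_k)$ for a block-diagonal matrix, $\sim$ for similarity,
and $\chi_A$ for the characteristic polynomial of $A$. Blocks of size zero are
allowed. For a set $J$ of indices, $A[J]$ is the submatrix of $A$ on the rows
and columns in $J$. We put
\[
L(d_1,\dots,d_m):=\begin{bmatrix}
d_1& & & 0\\
1&d_2& & \\
 &\ddots&\ddots& \\
0& &1&d_m
\end{bmatrix}.
\]
A polynomial is \textbf{even} if it lies in $\K[X^2]$, and \textbf{odd} if it
lies in $X\,\K[X^2]$.

For a monic $f$ of degree $m\geq1$, the \textbf{companion matrix} $C(f)$
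represents multiplication by $X$ on $\K[X]/(f)$ in the basis
$(1,X,\dots,X^{m-1})$. The rational canonical form \cite{Gant} states that every
square matrix is similar to some $D\bigl(C(g_1),\dots,C(g_k)\bigr)$, where the
$g_i$ are monic and non-constant and each divides the next.

\section{On some linear combinations of two idempotents}\label{two}

We borrow the following term from \cite{LC3}.

\begin{Def}
For $a_1,\dots,a_k\in\K^*$, an \textbf{$(a_1,\dots,a_k)$-composite} is a matrix
$a_1P_1+\dots+a_kP_k$ in which all the $P_i$ are idempotent.
\end{Def}

For fixed coefficients, this property is preserved by similarity and by
block-diagonal sums. As $0\cdot P=1\cdot 0$, any linear combination of at most
two idempotents is an $(a,b)$-composite for some $a,b\in\K^*$.

\begin{lemma}\label{columns}
Let $T$ be a square matrix whose columns with index outside $J$ are zero. If
$T[J]=cI$ with $c\neq0$, then $c^{-1}T$ is idempotent.
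\end{lemma}

\begin{proof}
Listing the indices of $J$ first turns $c^{-1}T$ into
$\begin{bmatrix}I&0\\ Z&0\end{bmatrix}$ for some $Z$.
\end{proof}

\begin{cor}\label{size2}
If $B\in\Mat_2(\K)$ is not scalar, it is an $(a,\tr B-a)$-composite for every
$a\in\K\smallsetminus\{0,\tr B\}$.
\end{cor}

\begin{proof}
Choose $v$ with $v$ and $Bv$ independent. In the basis $(v,Bv-av)$, the diagonal
entries of $B$ become $a$ and $\tr B-a$. Apply Lemma \ref{columns} to each
column.
\end{proof}

The next two lemmas could be read off from the classification in \cite{HP,LC2},
but direct proofs are short.

\begin{lemma}\label{parity}
Let $h$ be a non-constant monic polynomial which is even or odd, and let
$a\in\K$. Then $C\bigl((X-a)h\bigr)$ is a $(b,-b)$-composite, where $b:=a$ if
$a\neq0$ and $b:=1$ otherwise.
\end{lemma}

\begin{proof}
Let $m:=\deg h$. We have $\K[X]/\bigl((X-a)h\bigr)=U\oplus W\oplus\K h$, where
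\[
U:=\Span(X^{m-2},X^{m-4},\dots),\qquad W:=\Span(X^{m-1},X^{m-3},\dots),
\]
with non-negative exponents only. In this quotient $XU\subset W$ and $Xh=ah$.
Also $XW\subset U\oplus\K h$, because $X^m-h\in U$. So multiplication by $X$ has
a block matrix of the form
\[
\begin{bmatrix}0&Y&0\\ Z&0&0\\ 0&y&a\end{bmatrix}
=\begin{bmatrix}bI&Y&0\\ 0&0&0\\ 0&y&b\end{bmatrix}
-\begin{bmatrix}bI&0&0\\ -Z&0&0\\ 0&0&b-a\end{bmatrix}.
\]
Since $b-a\in\{0,b\}$, both matrices on the right satisfy $T^2=bT$.
\end{proof}

\begin{lemma}\label{pairing}
Let $A$ be an $(a,b)$-composite, and put $s:=a+b$. If $\lambda\in\overline{\K}$
is an eigenvalue of $A$ outside $\{0,a,b,s\}$, then
$(X-\lambda)\bigl(X-(s-\lambda)\bigr)$ divides $\chi_A$.
\end{lemma}

\begin{proof}
Write $A=aP+bQ$ with $P,Q$ idempotent, and work over $\overline{\K}$. Take
$v\neq0$ with $aPv+bQv=\lambda v$. Then $E:=\Span(v,Pv)$ equals $\Span(v,Qv)$,
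so it is stable under $P$ and $Q$. If $E$ were a line, $\lambda$ would lie in
$\{0,a,b,s\}$. Thus $E$ is a plane on which $P$ and $Q$ are non-scalar
idempotents, hence have trace $1$. The restriction of $A$ to $E$ therefore has
trace $s$, and $\lambda$ is one of its eigenvalues.
\end{proof}

\section{Lower bounds for $\ell_n(\K)$, and the exceptional cases}\label{lower}

Clearly $\ell_1(\K)=1$. For $n\geq2$ we have $\ell_n(\K)\geq2$, since no
non-zero multiple of an idempotent is nilpotent. The five cases below cover all
$n\geq 2$ and all fields. In the first three we show $\ell_n(\K)\geq3$: we name
a matrix $A$, suppose that it is an $(a,b)$-composite, put $s:=a+b$, and reach a
contradiction. In the last two we show $\ell_n(\K)=2$.

\begin{enumerate}
\item \emph{$n=2$ and $\K=\F_2$.} Take $A:=C(X^2+X+1)$, which has no eigenvalue
in $\F_2$. Lemma \ref{pairing} gives $\tr A=s=1+1=0$, whereas $\tr A=1$.

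\item \emph{$n\geq3$ and some monic cubic $f$ has no root in $\K$.} Such an $f$
exists over every finite field. Take $A:=D\bigl(C(f),0_{n-3}\bigr)$, and let
$\lambda\in\overline{\K}$ be a root of $f$. Neither $\lambda$ nor $s-\lambda$ is
in $\K$. By Lemma \ref{pairing}, $(X-\lambda)\bigl(X-(s-\lambda)\bigr)$ divides
$X^{n-3}f$, hence $f$. The remaining root of $f$ is then $\tr A-s\in\K$, which
is impossible.

\item \emph{$n\geq4$ and $\K$ is infinite.} Choose distinct non-zero
$\lambda_1,\dots,\lambda_4\in\K$ such that the sixteen subsets of
$\Lambda:=\{\lambda_1,\dots,\lambda_4\}$ have distinct sums. (Each $\lambda_i$
in turn has only finitely many values to avoid.) Take
$A:=D(\lambda_1,\dots,\lambda_4,0_{n-4})$.

By Lemma \ref{pairing}, each $\lambda\in\Lambda\smallsetminus\{a,b\}$ satisfies
$\lambda=s$ or $s-\lambda\in\Lambda\smallsetminus\{\lambda\}$. So it lies in a
subset $S\subset\Lambda$ with sum $s$ and at most two elements. Since the sum
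determines the subset, $S$ does not depend on $\lambda$. Thus
$\Lambda\subset S\cup\{a,b\}$. Counting elements shows that $S$ and $\{a,b\}$
are disjoint two-element subsets of $\Lambda$. Yet both have sum $s$.

\item \emph{$n=2$ and $\K\neq\F_2$.} A scalar matrix is a multiple of $I_2$.
Corollary \ref{size2} applies to any other matrix, as $\K$ has at least three
elements.

\item \emph{$n=3$ and every cubic has a root in $\K$.} Then $\K$ is infinite.
Let $A\in\Mat_3(\K)$. Either $\chi_A$ splits, or it is the product of a linear
factor and an irreducible quadratic. Hence $A$ is similar to a Jordan block
$L(\lambda,\lambda,\lambda)$ or to $D(\lambda,B)$, with $\lambda\in\K$ and
$B\in\Mat_2(\K)$.

If $\lambda\neq0$, the Jordan block is a $(\lambda,\lambda)$-composite: apply
Lemma \ref{columns} to the sets of columns $\{1,3\}$ and $\{2\}$. If
$\lambda=0$, it is $C(X^3)$ and Lemma \ref{parity} applies.

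For $D(\lambda,B)$, the case of a scalar $B$ is obvious. Otherwise put
$t:=\tr B$ and choose $a\notin\{0,t\}$, taking $a=\lambda$ if
$\lambda\notin\{0,t\}$. Then $B$ is an $(a,t-a)$-composite by Corollary
\ref{size2}, and so is the $1\times1$ block $\lambda\in\{0,a,t\}$. Hence so is
$A$.
\end{enumerate}

\section{Bidiagonal matrices and the key lemma}\label{cyclic}

We start with the familiar change to a Newton basis; see for instance
\cite[Section 2]{Pojar} for its use in a related problem.

\begin{lemma}\label{newton}
Let $f$ be monic of degree $m\geq 1$, and let $d_1,\dots,d_m\in\K$ have sum
$\tr C(f)$. Then $C(f)$ is similar to a matrix with the same diagonal and the
same first $m-1$ columns as $L(d_1,\dots,d_m)$. If $f=\prod_{j}(X-d_j)$, then
$C(f)\sim L(d_1,\dots,d_m)$.
\end{lemma}

\begin{proof}
Put $e_j:=\prod_{k<j}(X-d_k)$ for $1\leq j\leq m+1$. Then $(e_1,\dots,e_m)$ is a
basis of $\K[X]/(f)$, and $Xe_j=d_je_j+e_{j+1}$ for $j\leq m$. This gives the
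first $m-1$ columns of multiplication by $X$, and the trace gives the last
diagonal entry. If $f=e_{m+1}$, the same formula gives the last column as well.
\end{proof}

\begin{lemma}[Key lemma]\label{key}
Let $f_1,\dots,f_r$ be monic of degrees $n_1,\dots,n_r\geq2$, with $r\geq1$, and
let $c\in\K^*$. Then
\[
D\bigl(C(f_1),\dots,C(f_r)\bigr)\sim C\bigl((X-a)h\bigr)+cR
\]
for some idempotent $R$, some $a\in\K$, and some non-constant monic polynomial
$h$ which is even or odd.
\end{lemma}

\begin{proof}
Define $x_0:=0$ and $x_i:=x_{i-1}+\tr C(f_i)-c$ for $1\leq i\leq r$. The list
$(-x_{i-1},0,\dots,0,x_i+c)$ of length $n_i$ has sum $\tr C(f_i)$. Let
$B_i\sim C(f_i)$ be the matrix which Lemma \ref{newton} attaches to this list.
We compare $B:=D(B_1,\dots,B_r)$, of size $m:=n_1+\dots+n_r$, with the
bidiagonal matrix
\[
M:=L\bigl(\underbrace{-x_0,0,\dots,0,x_1}_{n_1},\
\underbrace{-x_1,0,\dots,0,x_2}_{n_2},\ \dots,\
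\underbrace{-x_{r-1},0,\dots,0,x_r}_{n_r}\bigr).
\]
Let $J:=\{n_1,\,n_1+n_2,\,\dots,\,m\}$ consist of the last index of each block.
Then:
\begin{itemize}
\item $B$ and $M$ have the same columns outside $J$, by the choice of the $B_i$;
\item $B[J]=D(x_1+c,\dots,x_r+c)$, because $J$ meets each block once;
\item $M[J]=D(x_1,\dots,x_r)$, because $n_i\geq2$ means that $J$ contains no two
consecutive integers.
\end{itemize}
By Lemma \ref{columns}, $B-M$ is $c$ times an idempotent. Since $x_0=0$, the
last assertion of Lemma \ref{newton} gives
\[
M\sim C\bigl((X-x_r)\,h\bigr),\qquad
h:=X^{m-2r+1}\prod_{i=1}^{r-1}(X^2-x_i^2).
\]
The polynomial $h$ is even or odd, of degree $m-1\geq1$. Conjugating the
equality $B=M+(B-M)$ proves the lemma with $a:=x_r$.
\end{proof}

\section{Three idempotents suffice for every matrix}\label{three}

\begin{proof}[Proof of Theorem \ref{upper}]
In the rational canonical form of $A$ each polynomial divides the next, so those
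of degree $1$ are all equal. Hence
\[
A\sim D\bigl(\alpha I_p,\,C(f_1),\dots,C(f_r)\bigr)
\]
with $\alpha\in\K$, $p,r\geq0$ and $\deg f_i\geq2$ for all $i$. Put $c:=\alpha$
if $\alpha\neq0$, and $c:=1$ otherwise. Then $\alpha I_p$ is $c$ times an
idempotent, so it is a $(b,-b,c)$-composite for every $b\in\K^*$. If $r\geq1$,
Lemmas \ref{key} and \ref{parity} show that $D\bigl(C(f_1),\dots,C(f_r)\bigr)$
is a $(b,-b,c)$-composite for some $b\in\K^*$. Therefore so is $A$.
\end{proof}

Thus $\ell_n(\K)\leq3$ for all $n$ and $\K$. Together with Section \ref{lower},
this proves Theorem~\ref{main}.

\end{document}
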